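\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\KK}{\mathcal{K}}
\renewcommand{\phi}{\varphi}
\def\QED{\mbox{}\hfill$\Box$}

\begin{document}

\begin{center}
{\LARGE Stability of circular orbits in isotropic steady states\\[1ex]
of the Einstein--Vlasov system}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{6mm}

\begin{abstract}
An isotropic steady state of the spherically symmetric Einstein--Vlasov
system is determined by a function of the particle energy and by the
central value of the potential. If this function is nonincreasing, we
prove that the effective potential has exactly one critical point for
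every angular momentum, however large the central redshift. All circular
orbits are thus stable, and the radius exceeds six times the mass. Without
monotonicity, we construct an isotropic steady state whose effective
potential has several wells. This settles a question of G\"unther, Rein,
and Straub \cite{GRS}, who proved the single-well property under the
assumption $2m/r\le 1/3$. We also show that every isotropic steady state
satisfies $2m/r<1/2$. The proofs combine correlation inequalities for the
velocity moments with explicit invariant regions for the field equations.
\end{abstract}

\noindent{\bf Keywords:} Einstein--Vlasov system, effective potential,
single-well structure, Buchdahl inequality

\section{Introduction}
\label{s:1}

Relativistic star clusters in equilibrium are described by the static,
spherically symmetric solutions of the Einstein--Vlasov system (see
\cite{An1,Re} for surveys). In geometric units the metric reads
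\[
 \mathrm{d}s^2=-\rme^{2\mu(r)}\mathrm{d}t^2+\rme^{2\lambda(r)}\mathrm{d}r^2
 +r^2\mathrm{d}\Omega^2 .
\]
A particle of unit mass with momentum $v\in\R^3$ conserves its energy
$E=\rme^{\mu}\sqrt{1+|v|^2}$ and its squared angular momentum $L$. A steady
state is {\em isotropic} if its distribution function has the form
$f=\phi(E)$. We always assume that $\phi\ge0$ is bounded and measurable,
and that the supremum $E_0$ of its essential support is finite. The energy
density and the pressure are then functions of $\mu$:
\begin{equation}\label{e:rhop}
 \rho=\int_{\R^3}\sqrt{1+|v|^2}\,\phi(E)\dd v~,\qquad
 p=\frac13\int_{\R^3}\frac{|v|^2}{\sqrt{1+|v|^2}}\,\phi(E)\dd v~.
\end{equation}
The field equations reduce to $\rme^{-2\lambda}=1-2m/r$ and
\begin{equation}\label{e:field}
 \mu_r=\frac{m+4\pi r^3p}{r(r-2m)}~,\qquad
 m(r)=4\pi\int_0^r\rho\,s^2\dd s~.
\end{equation}
By an isotropic steady state we mean a solution $\mu\in C^1([0,\infty))$ of
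\eqref{e:rhop}, \eqref{e:field} with $\rme^{\mu(0)}<E_0$ and $2m<r$ for
$r>0$. We do not normalize $\mu$ at infinity, since adding a constant to
$\mu$ only rescales $t$ and $E$. The matter fills a ball of radius
$R\le\infty$. If $R<\infty$, then $\rme^{\mu(R)}=E_0$ and $M=m(R)$ is the
total mass. When $\phi$ is comparable to $(E_0-E)^k$ just below $E_0$, with
$0\le k<3/2$, a steady state exists for each $\mu(0)<\ln E_0$ and has
finite radius \cite{RR}.

The radial motion of a particle obeys
\begin{equation}\label{e:Psi}
 \Bigl(\frac{\mathrm{d}r}{\mathrm{d}t}\Bigr)^2=
 \rme^{2\mu-2\lambda}\Bigl(1-\frac{\Psi_L(r)^2}{E^2}\Bigr)~,\qquad
 \Psi_L(r)=\rme^{\mu(r)}\sqrt{1+\frac{L}{r^2}}~,
\end{equation}
so that circular orbits are critical points of the {\em effective
potential} $\Psi_L$. Following \cite{GRS}, we say that the steady state has
{\em single-well structure} if, for every $L>0$, the set $\{\Psi_L<E_0\}$
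is either empty or contains exactly one critical point of $\Psi_L$. The
radial orbits are then labelled by $(E,L)$, and action-angle variables can
be introduced.

In Newtonian gravity this property is automatic. In general relativity it
is not: the Schwarzschild metric has unstable circular orbits for
$3M<r<6M$, and the anisotropic steady states of Schaeffer \cite{Sc} do not
have single-well structure. G\"unther, Rein, and Straub \cite{GRS} derived
a Birman--Schwinger criterion for linear stability under two hypotheses on
the particle flow: single-well structure, and positive upper and lower
bounds on the radial periods. They verified both for isotropic states with
$2m/r\le1/3$ everywhere, a condition which excludes large central
redshifts. They report that the single-well property persists in numerical
simulations, and state as an open question whether it holds for general
isotropic steady states \cite[Section 3.1.1]{GRS}. We know of no later
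result on this question.

The answer depends on the monotonicity of $\phi$. It is positive when
$\phi$ is nonincreasing, which is the usual assumption in stability theory.

\begin{Theorem}\label{th:well}
{\rm (Stability of circular orbits in the monotone case)}\\
Consider an isotropic steady state with $\phi$ nonincreasing. For every
$L>0$, the potential $\Psi_L$ has exactly one critical point in
$(0,\infty)$, and this point is a non-degenerate global minimum. In
particular the steady state has single-well structure. If $R<\infty$, then
$R>6M$, and the radial periods of the orbits with $L>0$ and
$\min\Psi_L<E<E_0$ lie between two positive constants.
\end{Theorem}

\begin{Theorem}\label{th:counter}
{\rm (Failure in the non-monotone case)}\\
There is an isotropic steady state of finite radius and mass which does not
have single-well structure. The function $\phi$ can be taken smooth and
positive on $(0,E_0)$, and proportional to $E_0-E$ near $E_0$.
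\end{Theorem}

Both proofs use the following bound, for which monotonicity is not needed.

\begin{Theorem}\label{th:half}
{\rm (Compactness of isotropic steady states)}\\
Every isotropic steady state satisfies $2m(r)/r<1/2$ and $r\mu_r(r)<1$ for
all $r>0$. In particular there is no circular photon orbit.
\end{Theorem}

\noindent\textbf{Remarks}\\
{\bf 1.} Theorem~\ref{th:well} covers the King models and the polytropes
$(E_0-E)_+^k$, $k\ge0$, at every central redshift. The case $k=0$ is the
ideal Fermi gas of Oppenheimer and Volkoff \cite{OV}. It also shows that the
two hypotheses of \cite{GRS} on the particle flow hold for all monotone
isotropic states of finite radius. It does not concern the dynamical
stability of the steady state itself, which is lost at large redshift
\cite{HLR}.\\[1mm]
{\bf 2.} Buchdahl's inequality $2m/r<8/9$ \cite{Bu} was verified for
isotropic steady states in \cite{AR}. It holds and is sharp without
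isotropy \cite{An2}. Smaller constants follow for isotropic matter from
pointwise energy conditions \cite{Bo,He,KS}; for instance Bondi found
$0.70$ when $\rho\ge3p$. Such conditions cannot give $1/2$, because the
constant density star with $2M/R=5/9$ satisfies $\rho\ge3p$. The constant
$1/2$ is close to optimal. Indeed, at large redshift the core of a steady
state approaches a fluid ball with $p=\rho/3$ \cite{HLR}, for which the
maximum of $2m/r$ is numerically $0.493$ \cite{Ch}. This last fact is not
used below.

\medskip
In Section~\ref{s:2} we derive two differential inequalities for $\rho$ as a
function of $\mu$, and rewrite the field equations in scale invariant
variables. Variables of this kind, and comparison curves in the resulting
phase space, are classical tools for fluid balls \cite{Bo,HRU,He,KS}. The
first inequality yields a closed planar differential inequality, from which
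Theorem~\ref{th:half} follows.

Section~\ref{s:3} contains the proof of Theorem~\ref{th:well}. A circular
orbit can only be unstable at a place where $m/r$ is large and the density
is small compared with its mean. The second inequality limits the speed at
which the density can drop, and an invariant region in three dimensions
shows that $m/r$ always decreases in time.

In Section~\ref{s:4} we prove that a gas whose particles all have the same
energy can form a ball with $R<6M$. Adding a dilute halo gives
Theorem~\ref{th:counter}.

\section{Properties of the isotropic steady states}
\label{s:2}

Write $\sqrt{1+|v|^2}=\rme^\eta$, so that the speed of the particle is
$c(\eta)=(1-\rme^{-2\eta})^{1/2}$. Then $\rho=I_1$ and $3p=I_3$, where
\begin{equation}\label{e:Ij}
 I_j(\mu)=4\pi\int_0^\infty\phi(\rme^{\mu+\eta})\,\rme^{4\eta}c(\eta)^j\dd\eta~,
 \qquad j=-1,1,3~.
\end{equation}
The differentiation formulas in the next lemma are well known, see
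\cite[Section 2]{AR}.

\begin{Lemma}\label{th:mom1}
The functions $\rho$ and $p$ are $C^1$ in $\mu$, with $p_\mu=-(\rho+p)$ and
$\rho_\mu=-3I_1-I_{-1}$. Where $\rho>0$, we have $0<3p<\rho$ and
\begin{equation}\label{e:mom1}
 -\rho_\mu\ge3\rho+\frac{\rho^2}{3p}~.
\end{equation}
\end{Lemma}

\noindent{\bf Proof.}
Let $G(\eta)=4\pi\rme^{4\eta}c(\eta)$, extended by zero for $\eta\le0$.
Since $c_\eta=(1-c^2)/c$,
\[
 G_\eta=(3+c^{-2})G~,\qquad (c^2G)_\eta=(3+c^2)G~.
\]
Both derivatives are locally integrable and $\phi$ is bounded. Taking
$\mu+\eta$ as the integration variable in \eqref{e:Ij}, we obtain the
regularity and the two formulas. Clearly $I_3<I_1$. Finally, $c^2$ and
$c^{-2}$ are oppositely ordered. Chebyshev's correlation inequality for the
measure $\phi(\rme^{\mu+\eta})G(\eta)\dd\eta$ thus gives
$I_3I_{-1}\ge I_1^2$, which is \eqref{e:mom1}. \QED

\begin{Lemma}\label{th:mom2}
If $\phi$ is nonincreasing, then $\rho_\mu$ is locally absolutely
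continuous, and almost everywhere on $\{\rho>0\}$
\begin{equation}\label{e:mom2}
 \rho_{\mu\mu}\ge\frac83|\rho_\mu|+\frac{\rho_\mu^2}{3\rho}~.
\end{equation}
\end{Lemma}

\noindent{\bf Proof.}
Let $\Gamma(\eta)=\int_0^\eta G$. There is a positive measure $\nu$ with
$\phi(E)=\nu((E,\infty))$ for almost every $E$, hence
$\rho(\mu)=\int\Gamma(\ln E-\mu)\dd\nu(E)$. By Fubini's theorem,
$|\rho_\mu|=\int G\dd\nu$ is locally absolutely continuous and
$\rho_{\mu\mu}=\int G_\eta\dd\nu$ almost everywhere. For $\eta>0$ we compute
\[
 \Bigl(\frac{c^2G}{3+c^2}\Bigr)_\eta
 =G\Bigl(1-\frac{2c^2(1-c^2)}{(3+c^2)^2}\Bigr)\le G~.
\]
Therefore $\Gamma\ge c^2G/(3+c^2)$, that is,
$G_\eta-\frac83G\ge G^2/(3\Gamma)$. We integrate against $\nu$ and apply the
Cauchy--Schwarz inequality. \QED

\medskip
From now on a prime denotes the derivative $r\,\mathrm{d}/\mathrm{d}r$. We
introduce the quantities
\begin{equation}\label{e:vars}
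 u=\frac mr~,\qquad q=\frac{4\pi r^3\rho}{m}~,\qquad
 y=1+\frac{4\pi r^3p}{m}~,\qquad n=-\frac{4\pi r^3\rho'}{m}~,
\end{equation}
together with the abbreviations
\[
 U=\frac{u}{1-2u}~,\qquad \xi=3-q~,\qquad x=\mu'=Uy~.
\]
Thus $q/3$ is the ratio of the density to its mean over the ball of radius
$r$. As $\rho$ is strictly decreasing on $(0,R)$, we have there
\[
 0<q<3~,\qquad 1<y<1+q/3~,\qquad n=qx|\rho_\mu|/\rho>0~.
\]
For $r\ge R$ we have $q=n=0$ and $y=1$. The functions $u,q,y$ are $C^1$ on
$(0,\infty)$, and $n$ is continuous.

\begin{Lemma}\label{th:system}
For $r>0$ we have
\begin{equation}\label{e:sys}
 u'=u(q-1)~,\qquad q'=q\xi-n~,\qquad
 \frac{x'}{x}=2-\frac{\xi}{y}+U(q-1)-x~.
\end{equation}
Moreover $n/\xi\to5$ as $r\to0$, and
\begin{equation}\label{e:nlow}
 n\ge\frac13\,qU(3+\sqrt q)^2~.
\end{equation}
If $\phi$ is nonincreasing, then $n$ is locally absolutely continuous on
$(0,R)$, and almost everywhere on this interval
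\begin{equation}\label{e:nup}
 n'\le n\Bigl(\xi+a-\frac{n}{3q}\Bigr)~,\qquad\hbox{where}\quad
 a=2+U(q-1)-\frac{11}{3}Uy-\frac{\xi}{y}~.
\end{equation}
\end{Lemma}

\noindent{\bf Proof.}
The first two equations follow from $m'=qm$. Set $\sigma=y-1$. Since
$p'=-(\rho+p)x$, we have $\sigma'=\sigma\xi-(q+\sigma)x$. Combining this
with $U'=U(1+2U)(q-1)$ gives the third equation.

Near the center, $\rho_r\sim-2\rho(0)\beta r$ for some $\beta>0$. Hence
$n\sim6\beta r^2$ and $\xi\sim\frac65\beta r^2$.

On $(0,R)$ we have $p/\rho=\sigma/q$, so \eqref{e:mom1} yields
\[
 \frac{n}{qU}\ge(1+\sigma)\Bigl(3+\frac{q}{3\sigma}\Bigr)
 \ge3+\frac q3+2\sqrt q~,
\]
which is \eqref{e:nlow}. Finally
$n'/n=\xi+x'/x-x\rho_{\mu\mu}/|\rho_\mu|$, and \eqref{e:nup} follows from
\eqref{e:mom2} and \eqref{e:sys}. \QED

\medskip
On three occasions we shall have to show that an explicit polynomial is
positive on an interval. We use the following standard criterion.

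\begin{Lemma}\label{th:bern}
Let $P$ be a polynomial of degree $N$, and write
$P(s_0+(s_1-s_0)t)=\sum_kc_kt^k$. If the Bernstein coefficients
\[
 b_j=\sum_{k=0}^j\binom jk\binom Nk^{-1}c_k~,\qquad j=0,\dots,N~,
\]
are all positive, then $P>0$ on $[s_0,s_1]$.
\end{Lemma}

\noindent{\bf Proof.}
We have $\sum_kc_kt^k=\sum_jb_j\binom Njt^j(1-t)^{N-j}$. \QED

\begin{Proposition}\label{th:upper}
For every isotropic steady state and all $r>0$,
\begin{equation}\label{e:upper}
 u<\frac14~,\qquad U<\frac{5}{18}\,\xi~.
\end{equation}
\end{Proposition}

\noindent{\bf Proof.}
It suffices to consider $r\in(0,R)$, because $u$ decreases wherever $q<1$.
Let $z=\sqrt q\in(0,\sqrt3)$. By \eqref{e:sys} and \eqref{e:nlow},
\begin{equation}\label{e:planar}
 u'=u(z^2-1)~,\qquad
 z'\le\frac z2\Bigl(3-z^2-\frac{u(3+z)^2}{3(1-2u)}\Bigr)~.
\end{equation}
Consider the polynomial
\[
 h(s)=\frac{25-2s-49s^2+35s^3-38s^4}{100}~.
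\]
Its derivative $h_s$ is negative for $s\ge0$. Moreover $h(0)=1/4$ and
$100\,h(\sqrt3-1)=914\sqrt3-1583>0$. Define $H(z)=h(z-1)$ for $z\ge1$ and
$H(z)=1/4$ for $z\le1$. We claim that $u<H(z)$, which implies $u<1/4$.

The claim holds near the center, where $u\to0$ and $z\to\sqrt3$. Suppose
that $u=H(z)$ for the first time at $r_0$. If $z(r_0)<1$, then $u'(r_0)<0$,
which is impossible. Hence $s=z-1\in[0,3/4]$ at $r_0$, and $u-h(z-1)$ is
negative just before $r_0$ and vanishes at $r_0$. But \eqref{e:planar} gives
at this point
\[
 \bigl(u-h(z-1)\bigr)'\le-\frac{P_1(s)}{6\cdot10^4\,(1-2h)}~,
\]
where
\begin{align*}
 P_1(s)&=10^4\Bigl(-h_s\,z\bigl[h(3+z)^2-3(3-z^2)(1-2h)\bigr]
 -6h(1-2h)(z^2-1)\Bigr)\\
 &=200-4112s+33822s^2-114840s^3+165825s^4-36027s^5\\
 &\quad-171733s^6+233800s^7-152631s^8+8170s^9+46208s^{10}~.
\end{align*}
The integer parts of the Bernstein coefficients of $P_1$ are
\begin{align*}
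 \hbox{on }[0,\tfrac14]:&\quad 200,\ 97,\ 41,\ 17,\ 13,\ 21,\ 33,\ 47,\ 58,\ 67,\ 74~,\\
 \hbox{on }[\tfrac14,\tfrac34]:&\quad 74,\ 86,\ 87,\ 76,\ 66,\ 73,\ 101,\ 139,\ 152,\ 115,\ 190~.
\end{align*}
Thus $P_1(s)>0$, a contradiction. This proves that $u<1/4$, that is,
$U<1/2$.

We turn to the second inequality. It holds near the center, since
$\limsup_{r\to0}U/\xi\le5/(3+\sqrt3)^2<5/18$ by Lemma~\ref{th:system}. At a
first point where $U=5\xi/18$, we have $z>1$ because $U<1/2$, and
\eqref{e:planar} gives
\[
 \Bigl(\frac{5\xi}{18}-U\Bigr)'\ge\frac{U}{54}\,
 \bigl(35z^4+30z^3-183z^2+144\bigr)~.
\]
With $t=z-4/3>-1/3$, the quartic equals
\[
 35t^4+\frac{650}{3}t^3+\frac{931}{3}t^2+\frac{104}{27}t+\frac{32}{81}
 \ge238t^2+\frac{104}{27}t+\frac{32}{81}>0~.
\]
This is again a contradiction. \QED

\medskip
Theorem~\ref{th:half} follows at once: $2m/r=2u<1/2$, and $x=Uy<1$ because
$U<1/2$ and $y\le2$. A circular photon orbit is a critical point of
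$\rme^\mu/r$, hence a point where $x=1$.

\section{Stability of circular orbits}
\label{s:3}

Since $x<1$, we can write
\begin{equation}\label{e:dPsi}
 (\Psi_L^2)_r=\frac{2\rme^{2\mu}(1-x)}{r^3}\,\bigl(\Lambda(r)-L\bigr)~,
 \qquad\hbox{where}\quad\Lambda=\frac{r^2x}{1-x}~.
\end{equation}
Thus $\Lambda(r)$ is the squared angular momentum of the circular orbit of
radius $r$, and we have to show that $\Lambda$ increases. We find
\begin{equation}\label{e:Lam}
 \Lambda'=\frac{r^2\KK}{(1-x)^2}~,\qquad \KK=x'+2x(1-x)~.
\end{equation}
With $V=x-U\in[0,Uq/3]$, the last equation in \eqref{e:sys} gives
\begin{equation}\label{e:K}
 \KK=\frac{U}{1-2u}\bigl(1+q-(6+q)u\bigr)+V\bigl(4-7U+Uq-3V\bigr)~.
\end{equation}
The second term is nonnegative, because $U<1/2$. Everything therefore
reduces to a lower bound on the density where $u\ge1/6$.

\begin{Proposition}\label{th:density}
If $\phi$ is nonincreasing, then $\displaystyle u<\frac{1+q}{6+q}$ for all
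$r>0$.
\end{Proposition}

We shall deduce this from an upper bound on the density gradient. Let
\[
 w_1(q)=4+\frac92q+\frac74q^2-q^3~,\qquad
 w_2(q)=6+\frac{16}{3}q^2-2q^3~,\qquad w=\min(w_1,w_2)~.
\]
As $w_2-w_1=(\frac43-q)(q^2-\frac94q+\frac32)$, we have $w=w_1$ for
$q\le4/3$ and $w=w_2$ for $q\ge4/3$.

\begin{Proposition}\label{th:barrier}
If $\phi$ is nonincreasing, then $24u+qn<w(q)$ on $(0,R)$.
\end{Proposition}

The verification of Proposition~\ref{th:barrier} is the computational part
of the paper, and is given last in this section. We first draw the
consequences.

\medskip\noindent{\bf Proof of Proposition~\ref{th:density}.}
The $C^1$ function $g=(1+q)/(6+q)-u$ is positive near the center, and
increasing for $r\ge R$. Suppose that it has a first zero $r_0\in(0,R]$.
There $q<2/3$, because $u<1/4$. Setting $\omega=n-q\xi=-q'$, we have at
$r_0$
\begin{equation}\label{e:gprime}
 g'=\frac{5}{(6+q)^2}\Bigl(\frac{(1-q^2)(6+q)}{5}-\omega\Bigr)~.
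\end{equation}
If $r_0=R$, then $q=\omega=0$. If $r_0<R$, Proposition~\ref{th:barrier} and
the identity $24u=4+20q/(6+q)$ give
\[
 \omega<\frac92-\frac54q-\frac{20}{6+q}~.
\]
In both cases $\omega\le\frac76-\frac{25}{36}q$. The function
$(1-q^2)(6+q)/5$ is concave on $[0,2/3]$, and exceeds
$\frac76-\frac{25}{36}q$ at both endpoints, since $\frac65>\frac76$ and
$\frac{20}{27}>\frac{19}{27}$. Hence $g'(r_0)>0$, which is impossible at a
first zero. \QED

\medskip\noindent{\bf Proof of Theorem~\ref{th:well}.}
By \eqref{e:K} and Proposition~\ref{th:density} we have $\KK>0$, hence
$\Lambda_r>0$ on $(0,\infty)$. Moreover $\Lambda\to0$ as $r\to0$, and
$\Lambda\ge r\,m(r)\to\infty$ as $r\to\infty$. In view of \eqref{e:dPsi},
$\Psi_L$ has a unique critical point $r_L$, which is a non-degenerate global
minimum. If $R<\infty$, Proposition~\ref{th:density} at $r=R$ reads
$M/R<1/6$.

It remains to bound the periods when $R<\infty$. Below, $\asymp$ denotes
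two-sided bounds with positive constants depending only on the steady
state. An orbit with $\min\Psi_L<E<E_0$ has turning points
$r_-<r_L<r_+<R$, and by \eqref{e:Psi} its period is
\[
 T=2\int_{r_-}^{r_+}\frac{E\,\rme^{\lambda-\mu}\dd r}{\sqrt{E^2-\Psi_L^2}}
 \asymp\int_{r_-}^{r_+}\frac{\dd r}{\sqrt{E^2-\Psi_L^2}}~.
\]
Formula \eqref{e:K} shows that $\KK\asymp r^2$ on $(0,R]$, so that
$\Lambda_r\asymp r^3$ by \eqref{e:Lam}. Let $W(r)=r^2+r_L^4/r^2$. By
\eqref{e:dPsi} we have $(\Psi_L^2)_r/W_r\asymp1$ on
$(0,R]\setminus\{r_L\}$. Thus $E^2-\Psi_L(r)^2\asymp W(r_\pm)-W(r)$ for $r$
between $r_L$ and $r_\pm$. In the variable $s=r^2$,
\[
 \frac{\dd r}{\sqrt{W(r_\pm)-W(r)}}=\frac{\dd s}{2\sqrt{(s_2-s)(s-s_1)}}~,
\]
where $s_1<s_2$ are the numbers $r_\pm^2$ and $r_L^4/r_\pm^2$. The integral
of this form over $(s_1,s_2)$ is $\pi/2$. Its integral over $(r_L^2,s_2)$ is
at least $\pi/4$, because $r_L^2=\sqrt{s_1s_2}\le(s_1+s_2)/2$. Hence
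$T\asymp1$. \QED

\medskip\noindent{\bf Proof of Proposition~\ref{th:barrier}.}
As $r\to0$ we have $qn/\xi\to15$ and $w_2(q)/\xi\to22$, while
$24u<20\xi/3$ by \eqref{e:upper}. The inequality thus holds near the center.
Suppose that equality occurs for the first time at $r_0\in(0,R)$. Take $j=1$
if $q(r_0)\le4/3$, and $j=2$ otherwise. The function
$\BB=24u+qn-w_j(q)$ is negative before $r_0$ and vanishes at $r_0$. By
\eqref{e:sys} and \eqref{e:nup}, $\BB'\le F$ almost everywhere, where
\begin{equation}\label{e:F}
 F=24u(q-1)+qn(2\xi+a)-\frac43n^2+\dot w_j\,(n-q\xi)~,\qquad
 \dot w_j=\frac{\mathrm{d}w_j}{\mathrm{d}q}~.
\end{equation}
Since $F$ is continuous in $r$, we reach a contradiction if we show that
$F(r_0)<0$. All quantities are now evaluated at $r_0$, so that
$24u+qn=w_j(q)$. We treat the two values of $j$ separately.

\medskip\noindent{\bf 1.} Assume that $q\le4/3$. We first prove that
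\begin{equation}\label{e:a1}
 a\le\frac12+\frac43q-\frac{72}{5}u~.
\end{equation}
With $\kappa=\frac{11}{3}y+1-q$, this is equivalent to
\begin{equation}\label{e:a1bis}
 \kappa U-\frac{72}{5}u+\frac{3-q}{y}+\frac43q-\frac32\ge0~.
\end{equation}
For fixed $u$ and $y\in[1,13/9]$ the left-hand side is affine in $q$. It
is therefore enough to check the endpoints $q=4/3$ and $q=3(y-1)$.
Minimizing over $u<1/2$, we get
\[
 \kappa U-\frac{72}{5}u\ge-\Theta(\kappa)~,\qquad
 \Theta(\kappa)=\frac12\bigl(\sqrt{72/5}-\sqrt\kappa\bigr)^2~.
\]
The function $\Theta$ is convex, and satisfies $\Theta(10/3)<1.939$,
$\Theta(14/3)<1.336$, $\Theta(134/27)<1.228$.

If $q=4/3$, then $\kappa=(11y-1)/3$ runs from $10/3$ to $134/27$, so that
$\Theta\le1.939-1.599(y-1)$. The left-hand side of \eqref{e:a1bis} is at
least
\[
 \frac{5}{3y}+1.599y-3.261\ge2\sqrt{2.665}-3.261>0~.
\]
If $q=3(y-1)$, then $\kappa=4+2y/3$ runs from $14/3$ to $134/27$, so that
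$\Theta\le1.336-0.243(y-1)$. The left-hand side of \eqref{e:a1bis} is at
least
\[
 \frac6y+4.243y-10.079\ge2\sqrt{25.458}-10.079>0~.
\]
This proves \eqref{e:a1}.

We insert \eqref{e:a1} into \eqref{e:F} and eliminate $u$ by
$24u=w_1-qn$. This gives $F\le-An^2+Bn-C$, where
\begin{align*}
 15A&=20-9q^2~,\\
 60B&=270+516q-442q^2-63q^3+36q^4~,\\
 4C&=16+56q+13q^2-61q^3+16q^4~.
\end{align*}
Here $A>0$, and $3600(4AC-B^2)$ is the polynomial
\begin{align*}
 P_2(q)&=3900-9840q+264q^2+76404q^3-101068q^4\\
 &\quad+38916q^5-6705q^6+4536q^7-1296q^8~.
\end{align*}
The integer parts of its Bernstein coefficients on $[0,4/3]$ are
\[
 3900,\ 2260,\ 636,\ 2264,\ 5813,\ 8320,\ 6768,\ 2577,\ 285~.
\]
Hence $B^2<4AC$, and $F<0$.

\medskip\noindent{\bf 2.} Assume that $4/3<q<3$. By \eqref{e:upper},
\[
 u<\bar u:=\frac{5\xi}{18+10\xi}<\frac14~.
\]
Since $\frac{11}{3}Uy+\xi/y\ge2\sqrt{11U\xi/3}$, we have
\[
 \frac{2-a}{u}\ge\frac{2\sqrt{11\xi/3}}{\sqrt{u(1-2u)}}-\frac{q-1}{1-2u}~.
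\]
For fixed $q$ the right-hand side decreases with $u\in(0,1/4]$. At
$u=\bar u$ it equals $(2\sqrt{66/5}+1-q)(24-5q)/9$. As
$2\sqrt{66/5}>29/4$, we obtain
\begin{equation}\label{e:a2}
 a\le2-\alpha u~,\qquad\hbox{where}\quad\alpha=\frac{(33-4q)(24-5q)}{36}~.
\end{equation}
We insert \eqref{e:a2} into \eqref{e:F} and eliminate $n$ by
$qn=w_2-24u$. Then $F\le\widetilde F(u)$, where
\[
 \widetilde F(u)=24u(q-1)+(w_2-24u)(2\xi+2-\alpha u)
 -\frac{4(w_2-24u)^2}{3q^2}+\dot w_2\Bigl(\frac{w_2-24u}{q}-q\xi\Bigr)~.
\]

We claim that $\widetilde F$ is increasing on $[0,1/4]$. Its derivative
\[
 \widetilde F_u=88q-\frac{392}{3}+\frac{384}{q^2}(1-4u)+\alpha(48u-w_2)
\]
is affine in $u$, so we only examine the endpoints. Note that
$w_2\le w_2(16/9)<12$, and that
$12\alpha=264-87q+\frac{20}{3}q^2\le264-67q$. By the arithmetic-geometric
mean inequality,
\[
 \widetilde F_u(0)\ge155q+\frac{384}{q^2}-\frac{1184}{3}
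 \ge3\,(2306400)^{1/3}-\frac{1184}{3}>396-\frac{1184}{3}>0~.
\]
Next, $\widetilde F_u(1/4)=88q-\frac{392}{3}+\alpha(12-w_2)$ is obviously
positive if $q\ge3/2$. If $4/3<q<3/2$, then $\alpha>12$, and the concavity
of $w_2$ gives $12-w_2\ge\frac92-\frac52q>0$. In that case
$\widetilde F_u(1/4)\ge58q-\frac{230}{3}>0$. This proves the claim.

Consequently $F\le\widetilde F(\bar u)$. Using
$24\bar u=60\xi/(24-5q)$ and $2\xi+2-\alpha\bar u=(81+81q-20q^2)/72$, we
compute
\[
 \widetilde F(\bar u)=-\frac{\xi\,P_3(\xi)}{108\,q^2(24-5q)^2}~,
\]
where
\begin{align*}
 P_3(\xi)&=192456-9153\xi-581553\xi^2+623475\xi^3-144480\xi^4\\
 &\quad-108449\xi^5+76125\xi^6-17825\xi^7+1500\xi^8~.
\end{align*}
The integer parts of the Bernstein coefficients of $P_3/1000$ on $[0,5/3]$
are
\[
 192,\ 190,\ 130,\ 65,\ 28,\ 16,\ 16,\ 19,\ 22~.
\]
Thus $F<0$ in this case too. Proposition~\ref{th:barrier}, and with it
Theorem~\ref{th:well}, is proved. \QED

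\section{The non-monotone case}
\label{s:4}

Equality holds in \eqref{e:mom1} when all particles have the same energy.
For $4\pi\phi=\delta(E-1)$, formula \eqref{e:Ij} becomes
\begin{equation}\label{e:mono}
 \rho=\rme^{-4\mu}c~,\qquad 3p=\rme^{-4\mu}c^3~,\qquad\hbox{where now}\quad
 c=(1-\rme^{2\mu})_+^{1/2}~.
\end{equation}
This distribution is not admissible, but it is a limit of admissible ones.
For $\mu<0$ we denote by $k=(\rme^{-2\mu}-1)^{1/2}$ the momentum of the
particles, so that $c^2=k^2/(1+k^2)$, and by $k_0$ the value of $k$ at the
center.

\begin{Lemma}\label{th:mono}
Let $k_0<1$ be sufficiently close to $1$. Then any solution
$\mu\in C^1([0,\infty))$ of \eqref{e:field}, \eqref{e:mono} with
$2m/r\le1/2$ has finite radius, and $4M\le R<6M$.
\end{Lemma}

\noindent{\bf Proof.}
On the interval $(0,R)$ where $\mu<0$, the equations \eqref{e:sys} and the
limit $n/\xi\to5$ remain valid, with
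\[
 y=1+\frac{c^2q}{3}~,\qquad n=qx\,(3+c^{-2})~.
\]

We first show that $\xi>3x$ on $(0,R)$. This holds near the center, since
$\xi/x\to\frac35(3+c(0)^{-2})$ and $c(0)^2<1/2$. As long as $\xi\ge3x$, we
have $\xi/y\ge3U$, and \eqref{e:sys} gives $x'<2x=2\mu'$. Hence
$x\le2(\mu-\mu(0))$, and $\rme^{2\mu(0)}>1/2$ implies $c^2\le(1-x)/2$. At a
first point where $\xi=3x$ we would have $q=3(1-x)$, so that
\[
 \xi'=n-q\xi=\frac{qx}{c^2}\ge6x>3x'~.
\]
This is impossible, and the claim follows.

It implies that $q'/q=\xi-x(3+c^{-2})>-x/c^2=k'/k$. Therefore
$q\ge\gamma k$, where $\gamma=3/k_0$. On the other hand
$\lambda'=U(q-1)$, so that
\[
 \frac{\mathrm{d}\lambda}{\mathrm{d}\mu}=\frac{q-1}{1+c^2q/3}~,\qquad
 \mathrm{d}\mu=-\frac{k\dd k}{1+k^2}~.
\]
The first expression increases with $q$. Integrating from the center, we get
\[
 \lambda\ge J(k):=\int_k^{k_0}\frac{s(\gamma s-1)}{1+s^2+\gamma s^3/3}\dd s~.
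\]
We let $k_0\to1$ in $J(0)$. With $D=1+s^2+s^3$, we use $1/D\le1$ on
$[0,1/3]$ and $1/D\ge1-D/4$ on $[1/3,1]$. The limit is then at least
\[
 \int_0^{1/3}(3s^2-s)\dd s+\frac14\int_{1/3}^1(3s^2-s)(3-s^2-s^3)\dd s
 >-\frac1{54}+0.226>0.207~.
\]
Since $\frac12\ln\frac32<0.203$, we have $J(0)>\frac12\ln\frac32$ for $k_0$
close to $1$.

As $k$ decreases from $k_0$ to $0$, the function $J$ first increases and
then decreases to $J(0)>0$. Thus $\lambda$, and hence $\mu'\ge u$, is bounded
below by a positive constant away from the center. Since $\mu<0$ on $(0,R)$,
the radius is finite. Finally $1-2M/R=\rme^{-2\lambda(R)}<2/3$, which means
that $R<6M$. The bound $R\ge4M$ is part of the assumptions. \QED

\medskip\noindent{\bf Proof of Theorem~\ref{th:counter}.}
Fix $k_0$ as in Lemma~\ref{th:mono}. Let $\delta_j\ge0$ be a smooth function
of integral one supported in $[-1/j,1/j]$, and set
\[
 \phi_j(E)=\frac{1}{4\pi}\,\delta_j(E-1)+\frac1j\,(3-E)_+~,\qquad j\ge2~.
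\]
Here $E_0=3$. By the result of \cite{RR} recalled in the introduction, there
is a steady state $\mu_j$ of finite radius with $\rme^{-2\mu_j(0)}=1+k_0^2$.

The functions $\rho(\mu)$, $p(\mu)$ associated with $\phi_j$ converge to
\eqref{e:mono} uniformly on $[\mu_j(0),\infty)$, an interval which does not
depend on $j$. In particular they are uniformly bounded there.
Theorem~\ref{th:half} and \eqref{e:field} then give
$0\le(\mu_j)_r\le Cr$, with $C$ independent of $j$. Hence a subsequence
converges locally uniformly to some function $\mu$. By \eqref{e:field} the
derivatives converge locally uniformly too, and $\mu$ satisfies the
assumptions of Lemma~\ref{th:mono}. Let $R$ and $M$ be its radius and mass.

For $r\ge R$ the limiting metric is the Schwarzschild metric, with
\[
 \rme^{2\mu}=\frac{1-2M/r}{1-2M/R}<2~,\qquad \Lambda(r)=\frac{Mr^2}{r-3M}~.
\]
The function $\Lambda$ decreases on $[R,6M]$ and then increases to infinity.
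We can thus choose $R<r_1<r_2=6M<r_3$ and $L$ such that
\[
 \Lambda(r_2)<L<\min\bigl(\Lambda(r_1),\Lambda(r_3)\bigr)~.
\]
By \eqref{e:dPsi}, the derivative of $\Psi_L$ is positive at $r_1$ and $r_3$,
and negative at $r_2$. Moreover $L/r_1^2<M/(r_1-3M)<1$, so that $\Psi_L<2$ on
$[r_1,r_3]$. These strict inequalities persist for $\mu_j$ when $j$ is large
in the subsequence. The effective potential of $\mu_j$ then has at least two
critical points in $(r_1,r_3)$, and both lie in the set $\{\Psi_L<E_0\}$.
\QED

\end{document}
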